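\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\flow}{\varphi}
\newcommand{\hflow}{\widetilde{\varphi}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\diam}{diam}

\title{A direct reconstruction of pseudo-Anosov flows from the orbit space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e, Fenley and Mann recover a pseudo-Anosov flow from a group acting on a bifoliated plane, provided that one foliation has no infinite product region and the action on its oriented leaf segments is proper and cocompact. We give a direct proof of their theorem, including the singular and noncompact cases. It uses neither the structure theory of expansive flows nor a closing lemma. The hyperbolicity of the flow is read off from the fact that, in such a plane, long rectangles are thin.
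\end{abstract}
\maketitle

\section{Introduction}

The orbits of a pseudo-Anosov flow on a closed $3$-manifold $M$, lifted to the universal cover, form a plane \cite{Bar95,Fen94,FM01}. This \emph{orbit space} carries two transverse foliations, possibly with prongs, and an action of $\pi_1(M)$. Barthelm\'e, Fenley and Mann \cite{BFM25} showed how to travel in the other direction. Starting from a suitable action on a bifoliated plane, they obtain the manifold as a quotient of a space of leaf segments, and the flow by lengthening the segments.

Their proof shows that this flow is expansive. It then appeals to the theorem of Inaba--Matsumoto \cite{IM90} and Paternain \cite{Pat93} that nonsingular expansive flows on closed $3$-manifolds are pseudo-Anosov. The further conclusion that either foliation could have been used rests on a converse theorem. That is proved with the closing lemma and a delicate criterion for proper discontinuity \cite[Theorems 1.7 and 1.10]{BFM25} or, in the absence of prongs, with strong stable foliations.

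In this note we replace all of these tools by a rescaling argument, which shows that the group contracts one foliation wherever it stretches the other. The definition of a pseudo-Anosov flow can then be checked by hand, and the statement about the second space of segments takes a few lines. Flows are only assumed continuous, and (pseudo-)Anosov is meant in the topological sense, recalled in Definition \ref{def_pA}.

\subsection*{Statement of results}
A \emph{bifoliated plane} $(P,\cF_1,\cF_2)$ is a plane with two transverse foliations whose singularities, if any, are prongs, no two on the same leaf. We call $\cF_1$ \emph{horizontal} and $\cF_2$ \emph{vertical}. We assume that the leaves are continuously oriented, so that incoming and outgoing rays alternate around each prong. The group of homeomorphisms preserving both foliations and the orientation of $\cF_1$ is denoted $\Aut_1^+(P)$.

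\begin{definition}
Write $x<y$ if a nondegenerate, positively oriented horizontal arc $[x,y]$ runs from $x$ to $y$. The space of these arcs is
\[ W_1^>=\{(x,y) : x<y\}\subset P\times P. \]
A \emph{matching} is a choice, at each prong, of homeomorphisms identifying all of its closed outgoing horizontal rays with one of them. Given a matching, $W_1^*$ is the quotient of $W_1^>$ in which $(x,y)$ and $(x,y')$ are identified when $y$ and $y'$ are matched. If there are no prongs, then $W_1^*=W_1^>$. Vertical arcs give spaces $W_2^>$ and $W_2^*$ in the same way.
\end{definition}

\begin{definition}
An \emph{$\cF_i$-infinite product region} is a properly embedded copy of $[0,1]\times[0,\infty)$ in $P$, with its product foliations, whose rays lie in leaves of $\cF_i$.
\end{definition}

A subgroup of $\Aut_1^+(P)$ acts on $W_1^*$ when it preserves the matching. The basic properties of this space are as follows.

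\begin{proposition}\label{prop_space}
Let $G<\Aut_1^+(P)$ be torsion-free.
\begin{enumerate}[label=(\roman*)]
\item For every $G$-invariant matching, $W_1^*$ is homeomorphic to $\bR^3$. The action on $W_1^*$ is properly discontinuous (resp.\ cocompact) exactly when the action on $W_1^>$ is.
\item If the action on $W_1^>$ is properly discontinuous, then the stabilizer of each prong is cyclic, and a $G$-invariant matching exists.
\end{enumerate}
\end{proposition}

The reconstruction theorem below combines Theorems 1.3, 1.4 and 1.5 of \cite{BFM25}.

\begin{theorem}[Barthelm\'e--Fenley--Mann]\label{thm_main}
Suppose that $P$ has no $\cF_1$-infinite product region, and that a torsion-free group $G<\Aut_1^+(P)$ preserves a matching and acts properly discontinuously on $W_1^*$. Then the $3$-manifold $M=W_1^*/G$ carries a foliation-preserving expansive flow $\flow$ whose orbit space, with its action of $\pi_1(M)$, is $(P,\cF_1,\cF_2)$ with its action of $G$. If $M$ is compact, then moreover:
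\begin{enumerate}[label=(\alph*)]
\item\label{item_pA} $\flow$ is pseudo-Anosov, with $\cF_1$ stable and $\cF_2$ unstable, and it is a topological Anosov flow when $P$ has no prongs;
\item\label{item_W2} if $G$ preserves the orientation of $\cF_2$, then it preserves a matching of vertical rays, and for any such matching it acts properly discontinuously and cocompactly on $W_2^*$;
\item\label{item_product} $P$ has no $\cF_2$-infinite product region.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem_cyclic}
Our statements differ from those of \cite{BFM25} at one point. There, the existence of $W_1^*$ with its $G$-action is asserted as soon as prong stabilizers are cyclic. This needs amending, because a cyclic stabilizer may preserve no matching (Example \ref{ex_cyclic}), and Proposition \ref{prop_space} takes its place. No case of the reconstruction is lost: whenever the space of \cite[Definition 5.1]{BFM25} inherits an action of $G$, it is our $W_1^*$ for an invariant matching.
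\end{remark}

\subsection*{Rescaling and convergence groups}
The flow lets us assign a length to each horizontal arc in such a way that $g\in G$ multiplies the lengths of all arcs starting at $x$ by the same factor $\lambda_g(x)$. Consider a sequence of elements that bring $x$ back to a fixed compact set. By proper discontinuity, their factors can accumulate only at $0$ and $\infty$. If they tend to $0$, horizontal arcs at $x$ are contracted. If they tend to $\infty$, a rectangle with a corner at $x$ becomes very long. It must then become thin, since otherwise it would produce an infinite product region, so vertical arcs are contracted. In the cocompact case one can follow any orbit with such elements, and this gives the stable and unstable behavior.

Deducing contraction from properness on a space of configurations is familiar from the convergence groups of Gehring and Martin \cite{GM87}. Theorem \ref{thm_main} itself generalizes Thurston's description of skew Anosov flows by extended convergence groups \cite{Thu97}. Our lengths imitate Hopf's coordinates for a geodesic flow.

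\subsection*{Earlier work}
The space $W_1^>$ and the identification of rays are taken from \cite{BFM25}, where Marty is credited with suggesting $W_1^>$. They appear independently in the work of Baik, Wu and Zhao \cite{BWZ24}. In Section 4.1 of that paper the Anosov axioms are obtained from additional convergence and divergence hypotheses on the action, whereas here contraction is a conclusion. Our proof of expansivity (Proposition \ref{prop_separation}) follows the idea of \cite[Proposition 3.6]{BFM25}, and Lemma \ref{lem_thin} is a uniform version of the way product regions are excluded there. The new step is to apply this lemma to rescaled rectangles, in Proposition \ref{prop_contraction}.

More recently, Mann and Taylor \cite{MT26} have added a compactness criterion and, for transitive actions, allowed odd prongs. They take \cite{BFM25} and \cite{IM90,Pat93} as input. B\'eguin and Iakovoglou \cite{BI26} use the same space of segments under a different hypothesis, the existence of a Markovian family of rectangles.

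\subsection*{Outline}
Section \ref{sec_setup} introduces the lengths. Section \ref{sec_nonsingular} proves Theorem \ref{thm_main} for planes without prongs, and Section \ref{sec_singular} supplies what is needed when there are prongs. Besides basic plane and algebraic topology, we quote two classical facts that are also implicit in \cite{BFM25}: oriented one-dimensional foliations can be parametrized by flows \cite{Whi33}, and $3$-manifolds can be triangulated, hence smoothed \cite{Moi52}. The only result on pseudo-Anosov flows that we quote is Fenley's theorem on product regions. It gives \ref{item_product} from \ref{item_pA}, as it does in \cite{BFM25}, and is used for nothing else.

\section{Set-up: measuring leaf segments}\label{sec_setup}

We first recall what has to be verified. As in \cite[Definition 3.2]{BFM25}, a flow on a possibly noncompact manifold is \emph{expansive} if its orbits in the universal cover are properly embedded and, for some lifted metric and some $\delta>0$, any two of them that can be parametrized to stay $\delta$-close for all time coincide.

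Below, a \emph{reparametrization} is an increasing homeomorphism of $\bR$ fixing $0$. The local leaf $\cF_\epsilon(m)$ is the component containing $m$ of the intersection of its leaf with the $\epsilon$-ball about $m$. The $\epsilon$-local orbit is defined likewise.

\begin{definition}[{\cite[Definition 1.1.10]{BM25}}]\label{def_pA}
A flow $\flow$ on a closed Riemannian $3$-manifold is \emph{pseudo-Anosov} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} There are topologically transverse two-dimensional foliations $\cF^s,\cF^u$, saturated by orbits and meeting along orbits. Their only singularities are prongs along finitely many periodic orbits.
\item\label{A2} For each small $\epsilon>0$ there is $\delta>0$ with this property: if $m'\in\cF^s_\delta(m)$, then for some reparametrization $\sigma$ the distance $d(\flow^tm,\flow^{\sigma(t)}m')$ is less than $\epsilon$ for $t>0$ and tends to $0$ as $t\to+\infty$. The same holds for $\cF^u$ with time reversed.
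\item\label{A3} For each small $\epsilon>0$ there is $\delta>0$ with this property: if $m'\in\cF^s_\epsilon(m)$, and $d(\flow^tm,\flow^{\sigma(t)}m')\le\delta$ for some reparametrization $\sigma$ and all $t<0$, then $m'$ lies on the $\epsilon$-local orbit of $m$. The same holds for $\cF^u$ with time reversed.
\end{enumerate}
If there are no singularities, $\flow$ is a \emph{topological Anosov flow}.
\end{definition}

In any bifoliated plane, leaves are properly embedded, and a horizontal leaf meets a vertical leaf at most once (see \cite[Chapter 2]{BM25}). A \emph{rectangle} is an embedded copy of $[0,1]^2$ with its product foliations. Its \emph{horizontals} are the arcs $[0,1]\times\{*\}$, which run positively from its \emph{left side} to its \emph{right side}. Its \emph{verticals} are the arcs $\{*\}\times[0,1]$. A leaf that meets a rectangle does so in a single horizontal or vertical. Diameters in $P$ refer to a fixed identification with the Euclidean plane.

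\emph{Until Section \ref{sec_singular}, we assume that $P$ has no prongs.} Write $W=W_1^>$, let $\pi\colon W\to P$ be the first coordinate, and put $O_x=\pi^{-1}(x)$. Every horizontal arc lies in the interior of a rectangle $N$. If $\xi$ is the horizontal coordinate of $N$, then
\begin{equation}\label{eq_chart}
(x,y)\longmapsto (x,\xi(y))\in P\times\bR
\end{equation}
is a chart on the set of arcs interior to $N$. We call $\xi(y)$ the \emph{level} of the arc in this chart. Thus $W$ is a $3$-manifold, foliated by the oriented lines $O_x$.

Let $G<\Aut_1^+(P)$ be torsion-free and properly discontinuous on $W$. Point stabilizers are finite, hence trivial, so $M=W/G$ is a manifold. By Whitney's theorem \cite{Whi33} (see also \cite{AO91}), the leaves of an oriented, continuous, one-dimensional foliation of a manifold are the orbits of a continuous flow. This gives a flow $\flow$ on $M$ whose lift $\hflow$ has orbits $O_x$ and commutes with $G$. The charts provide local sections, so by invariance of domain $\hflow$ makes $W\to P$ a principal $\bR$-bundle. Such a bundle is trivial. We may therefore write $W=P\times(0,\infty)$, with
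\begin{equation}\label{eq_coordinates}
\hflow^t(x,r)=(x,e^tr),\qquad g(x,r)=(gx,\lambda_g(x)\,r)
\end{equation}
for continuous functions $\lambda_g\colon P\to(0,\infty)$.

In particular $W\cong\bR^3$ is the universal cover of $M$, with deck group $G$. The lifted orbits are properly embedded, and $\pi$ identifies the orbit space equivariantly with $P$. The foliations $\cF_1\times(0,\infty)$ and $\cF_2\times(0,\infty)$ descend to foliations $\cF^s$ and $\cF^u$ of $M$ as in \ref{A1}.

We call the coordinate $r$ of an arc $(x,y)$ its \emph{length}, and denote it by $\ell(x,y)$. It need not be additive. Its useful properties are the following.

\begin{lemma}\label{lem_length}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The function $\ell$ is continuous, increases from $0$ to $\infty$ as $y$ moves away from $x$, and satisfies $\ell(gx,gy)=\lambda_g(x)\ell(x,y)$.
\item\label{item_short} If a sequence of arcs start in a compact set and their lengths tend to $0$, then so do their diameters.
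\item\label{item_proper} Given a compact set $C\subset P$ and $T\geq1$, only finitely many $g\in G$ admit a point $x\in C$ with $gx\in C$ and $\lambda_g(x)\in[1/T,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item restates \eqref{eq_coordinates}, and the third is proper discontinuity for the compact set $C\times[1/T,T]$. For the second, we may assume that the initial points converge to some $x$. Take an arbitrarily small $N$ around $x$ and a level $s>\xi(x)$. The arcs of level $s$ starting near $x$ have lengths bounded below, so our arcs eventually lie in $N$.
\end{proof}

So far we have made no assumption on product regions.

\section{The nonsingular case: proof of Theorem \ref{thm_main}}\label{sec_nonsingular}

We now assume also that $P$ has no $\cF_1$-infinite product region. This enters the proofs of expansivity, \ref{item_pA} and \ref{item_W2} only through the next lemma.

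\begin{lemma}[Long rectangles are thin]\label{lem_thin}
Let $R_n$ be rectangles whose left sides $I_n$ lie in a fixed compact set. If the least length of a horizontal of $R_n$ tends to $\infty$, then $\diam I_n\to0$.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, choose points of $I_n$ that converge and stay a definite distance from the endpoints of $I_n$. Let $B$ be a small rectangle around their limit. After trimming the top and bottom of $R_n$, we may assume that every $I_n$ is a vertical of $B$. Let $I$ be a compact arc in the interior of the right side of $B$.

Fix $u\in I$ and $y>u$. The horizontal of $R_n$ in the leaf $\cF_1(u)$ starts at a point $u_n$ of the compact arc $\cF_1(u)\cap B$, so $\ell(u_n,y)$ is bounded. For large $n$, this horizontal therefore runs past $y$. The vertical of $R_n$ through $u$ contains $I$. Hence \emph{every such $y$ lies on the right side of a rectangle with left side $I$.}

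Let $\gamma\colon[0,\infty)\to P$ parametrize the positive horizontal ray from one point of $I$, and set
\[ f(u,s)=\cF_1(u)\cap\cF_2(\gamma(s)),\qquad u\in I,\ s\ge0. \]
By the previous paragraph, $f$ is well defined, it maps each $I\times[0,s]$ homeomorphically onto a rectangle, and $f(u,\cdot)$ parametrizes the entire positive ray from $u$.

To see that $f$ is proper, let $Q$ be a rectangle containing some point $f(u_0,s_0)$. If $f(u,s)\in Q$, then the vertical of $Q$ through this point meets $\cF_1(u_0)$, so $f(u_0,s)\in Q$. As the ray $f(u_0,\cdot)$ is proper, this bounds $s$. Every compact set is covered by finitely many rectangles, so $f$ is proper. Its image is an $\cF_1$-infinite product region, a contradiction.
\end{proof}

\subsection{Contraction}
The following proposition is the heart of the proof.

\begin{proposition}\label{prop_contraction}
Let $J_n$ be arcs in a fixed compact subset of $P$. Let $x_n\in J_n$ and $g_n\in G$ be such that $g_nx_n$ stays in a compact set. Suppose that either
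\begin{enumerate}[label=(\roman*)]
\item the $J_n$ are horizontal and $\lambda_{g_n}(x_n)\to0$, or
\item the $J_n$ are vertical and $\lambda_{g_n}(x_n)\to\infty$.
\end{enumerate}
Then $\diam g_nJ_n\to0$.
\end{proposition}

\begin{proof}
Otherwise, pass to a subsequence and shorten $J_n$, keeping $x_n$ in it, so that the arcs $g_nJ_n$ all have the same positive diameter. They now lie in a compact set. The $g_n$ leave every finite subset of $G$, so by Lemma \ref{lem_length}\ref{item_proper} any given value is omitted by $\lambda_{g_n}|_{J_n}$ for large $n$. Since $J_n$ is connected, $\lambda_{g_n}$ tends to $0$ (resp.\ $\infty$) \emph{uniformly} on $J_n$.

Cover the union of the $J_n$ by finitely many rectangles $Q$, each contained in a rectangle $R$ whose right side it does not meet. For one of these and along a subsequence, $\diam g_n(J_n\cap Q)$ is bounded away from $0$. Replace $J_n$ by the arc $J_n\cap Q$. For $z\in Q$, let $\alpha(z)$ be the horizontal arc from $z$ to the right side of $R$. By compactness, the lengths of these arcs lie between two positive constants.

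In case (i), $J_n$ is contained in $\alpha(z_n)$, where $z_n$ is its initial point. The length of $g_n\alpha(z_n)$ tends to $0$, so $\diam g_nJ_n\to0$ by Lemma \ref{lem_length}\ref{item_short}. In case (ii), the arcs $g_n\alpha(z)$, for $z\in J_n$, are the horizontals of a rectangle with left side $g_nJ_n$. Their lengths tend uniformly to $\infty$, so $\diam g_nJ_n\to0$ by Lemma \ref{lem_thin}. Either way we have a contradiction.
\end{proof}

\subsection{Separation}
In a chart \eqref{eq_chart}, a \emph{flow box} is a set $D\times(s_1,s_2)$, where $D$ is a rectangle interior to $N$ on which $\xi<s_1$. Every point of $W$ has arbitrarily small neighborhoods of this form, and $G$ permutes the flow boxes.

Let $d_0$ be the lift to $W$ of a complete Riemannian metric on $M$. Call a flow box \emph{small} if its $d_0$-diameter is at most $1$. Let $\rho(w)$ be the supremum of the radii of the $d_0$-balls about $w$ that fit in a small flow box. This function is positive, $G$-invariant and $1$-Lipschitz. Define $d$ by multiplying the length element of $d_0$ by a smooth invariant function larger than $1/\rho$. On the $d_0$-ball of radius $\rho(w)/2$ about $w$ we have $\rho\le3\rho(w)/2$, so a path from $w$ leaving this ball has $d$-length at least $1/3$. Hence any two points with $d(w,w')<1/3$ share a small flow box. We also write $d$ for the induced metric on $M$.

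\begin{proposition}\label{prop_separation}
Let $w\in O_x$, and suppose that $d(\hflow^{t_n}w,O_{x'})<1/3$ for all $n$. If $t_n\to+\infty$, then $x'\in\cF_1(x)$. If $t_n\to-\infty$, then $x'\in\cF_2(x)$.
\end{proposition}

\begin{proof}
Choose a small flow box that contains $\hflow^{t_n}w$ and meets $O_{x'}$. Denote its rectangles by $D_n\subset N_n$, and the level of $\hflow^{t_n}w$ by $s_n$. Let $\Gamma$ be the path that runs horizontally from $x$ to $\cF_1(x)\cap\cF_2(x')$, and then vertically to $x'$. It lies in every $D_n$.

The arcs of level $s_n$ starting on $\Gamma$ form a path $\Gamma_n\subset W$ through $\hflow^{t_n}w$, of $d_0$-diameter at most $1$. As $d_0$ is complete, $\Gamma_n$ eventually misses each compact set $\{w'\in\pi^{-1}(\Gamma): 1/T\le\ell(w')\le T\}$. By connectedness, $\ell$ tends uniformly on $\Gamma_n$ to $\infty$ if $t_n\to+\infty$, and to $0$ if $t_n\to-\infty$.

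In the first case, any vertical arc in $\Gamma$ is the left side of a rectangle whose horizontals belong to $\Gamma_n$. This contradicts Lemma \ref{lem_thin}, so $\Gamma$ is horizontal. In the second case, any horizontal arc $[u,y]\subset\Gamma$ is shorter than the arc of $\Gamma_n$ starting at $u$. This contradicts $\ell(u,y)>0$, so $\Gamma$ is vertical.
\end{proof}

Since $\cF_1(x)\cap\cF_2(x)=\{x\}$, the flow is expansive. This proves the first assertion of Theorem \ref{thm_main}.

\subsection{The compact case}
Assume now that $M$ is compact, and fix a compact set $K\subset W$ whose translates cover $W$.

\begin{proof}[Proof of \ref{item_pA}]
Translating points into $K$ and using \eqref{eq_coordinates}, we see that $\hflow$ is uniformly continuous over bounded times, and that $d(w_n,\hflow^{s_n}w_n)\to0$ implies $s_n\to0$. Consequently, for each $\epsilon>0$ there is $\eta>0$ such that
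\begin{equation}\label{eq_interpolate}
\left.\begin{aligned} d(v,v')&<\eta\\ d(\hflow^1v,\hflow^sv')&<\eta\end{aligned}\right\}
\ \Longrightarrow\ s>\tfrac12\ \text{ and }\ d(\hflow^\theta v,\hflow^{\theta s}v')<\epsilon\ \text{ for } 0\le\theta\le1,
\end{equation}
because the hypotheses force $s$ to be close to $1$.

We check \ref{A2}. Two points on a sufficiently small local stable (resp.\ unstable) leaf lift to nearby points $w\in K$ and $w'\in O_{x'}$, where $x'$ is joined to $\pi(w)$ by a horizontal (resp.\ vertical) arc in a fixed compact set. We claim that, uniformly over all such pairs,
\begin{equation}\label{eq_asymptotic}
d(\hflow^tw,O_{x'})\to0\quad\text{as } t\to+\infty\ \ (\text{resp. } t\to-\infty).
\end{equation}
Indeed, take sequences $w_n=(x_n,r_n)$ and $x_n'$ as above, and $t_n\to+\infty$ (resp.\ $-\infty$). By cocompactness there are $g_n\in G$ such that, along a subsequence,
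\[ g_n\hflow^{t_n}w_n=\big(g_nx_n,\ \lambda_{g_n}(x_n)\,e^{t_n}r_n\big) \]
converges to a point $(a,r)$ of $W$. Thus $\lambda_{g_n}(x_n)$ tends to $0$ (resp.\ $\infty$), and Proposition \ref{prop_contraction} gives $g_nx'_n\to a$. So the points $(g_nx'_n,r)$ of $g_nO_{x'_n}$ converge to $(a,r)$ too. As $d$ is $G$-invariant, \eqref{eq_asymptotic} follows.

It remains to choose the reparametrization, say in the stable case. Set $\sigma(t)=t$ for $t\le0$. For each integer $k\ge1$, let $\hflow^{\sigma(k)}w'$ be a point of $O_{x'}$ closest to $\hflow^kw$, and interpolate linearly. The distances $d(\hflow^kw,\hflow^{\sigma(k)}w')$, for $k\geq 0$, tend to $0$. They are all less than $\eta$ once $d(w,w')$ is below some uniform $\delta$: for large $k$ by \eqref{eq_asymptotic}, and for the finitely many others by uniform continuity. By \eqref{eq_interpolate}, $\sigma$ is a reparametrization keeping the forward orbits $\epsilon$-close. Applying \eqref{eq_interpolate} with smaller and smaller $\epsilon$ shows that their distance tends to $0$.

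For \ref{A3}, let $\epsilon$ be less than the injectivity radius of $M$, and let $\delta<\min(\epsilon,1/3)$. Points $m,m'$ as in \ref{A3} lift to points $w,w'$ over one horizontal leaf, whose reparametrized backward orbits stay within $\delta$ by continuity. By Proposition \ref{prop_separation} they also lie over one vertical leaf, so $w'=\hflow^sw$ for some $s$. If $\delta$ is small, then $s$ is uniformly small, and $m'$ is on the $\epsilon$-local orbit of $m$. The unstable case is the same.
\end{proof}

\begin{proof}[Proof of \ref{item_W2}]
Suppose that the action on $W_2^>$ is not properly discontinuous. Then there are distinct $g_n$ and vertical arcs $J_n$ such that both $J_n$ and $g_nJ_n$ converge in $W_2^>$. All of these arcs lie in a compact set, and their diameters are bounded away from $0$. Pick $x_n\in J_n$. By Lemma \ref{lem_length}\ref{item_proper}, a subsequence of $\lambda_{g_n}(x_n)$ tends to $0$ or $\infty$. Since $\lambda_{g^{-1}}(gx)=1/\lambda_g(x)$, we may exchange the two sequences of arcs and assume that it tends to $\infty$. This contradicts Proposition \ref{prop_contraction}.

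By Section \ref{sec_setup} applied to $\cF_2$, the quotient $M'=W_2^>/G$ is a $3$-manifold with universal cover $\bR^3$ and fundamental group $G$, just as $M$ is. Hence $H_3(M';\bZ/2)\cong H_3(M;\bZ/2)\neq0$, and $M'$ is compact.
\end{proof}

\begin{proof}[Proof of \ref{item_product}]
Fenley's theorem states that a pseudo-Anosov flow on a closed $3$-manifold whose orbit space contains an infinite product region is orbit equivalent to a suspension Anosov flow (\cite{Fen98}; see \cite{BM25} for topological pseudo-Anosov flows). In that case $P$ would be $\bR^2$ with its coordinate foliations, which has $\cF_1$-infinite product regions.
\end{proof}

\section{General case: planes with prongs}\label{sec_singular}

\subsection{Boxes and the proof of Proposition \ref{prop_space}}
To allow prongs, we use slightly more general neighborhoods. A \emph{box} is either a rectangle free of prongs, or a disc $N$ containing exactly one prong $p$ and foliated as a finite cover of $[-1,1]^2$, branched at $p$ over the origin. In both cases it has a horizontal coordinate $\xi\colon N\to[-1,1]$, increasing along $\cF_1$. The leaf $\cF_1(p)$ cuts a branched box into rectangles, its \emph{horizontal sectors}. Likewise $\cF_2(p)$ cuts it into \emph{vertical sectors}. We need three facts.
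\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Every leaf meets a box in a connected set.
\item\label{B2} If a horizontal and a vertical leaf intersect, and both meet a box, then their intersection point is in the box.
\item\label{B3} Every compact subset of a leaf is interior to a box, and every point is interior to arbitrarily small boxes.
\end{enumerate}
The first two hold for rectangles. They follow for branched boxes because $\cF_1(p)\cup\cF_2(p)$ cuts the plane into quadrants, each meeting $N$ in a rectangle, and any other leaf meeting $N$ stays in two adjacent quadrants and crosses both of their rectangles. For \ref{B3} on a singular leaf, enlarge the set to a compact star and attach a thin rectangle along each pair of adjacent legs.

On a horizontal leaf, this construction lets us prescribe the ends of the legs and the values of $\xi$ along them. Given a matching, we can therefore make the box \emph{adapted}, meaning that points of its outgoing legs with equal $\xi$ are matched. Unbranched boxes count as adapted.

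\begin{proof}[Proof of Proposition \ref{prop_space}]
(i) Let $N$ be an adapted box. The arcs interior to $N$ form an open subset of $W_1^>$, which is a union of equivalence classes. Formula \eqref{eq_chart} maps it onto
\[ \{(x,s)\in\mathring N\times\bR : \xi(x)<s<1\}, \]
and the fibers are exactly these classes. This map is proper, since the relation $x\le y$ is closed in $N\times N$. It is thus a quotient map, and defines a chart of $W_1^*$.

Two points of $W_1^*$ are either separated by $\pi$ or, by \ref{B3}, lie in a common chart. So $W_1^*$ is a Hausdorff $3$-manifold, foliated by the oriented lines $\pi^{-1}(x)$. The argument for \eqref{eq_coordinates}, applied with the trivial group, gives $W_1^*\cong P\times(0,\infty)\cong\bR^3$. The charts also show that the equivariant surjection $W_1^>\to W_1^*$ is proper, which gives the remaining statement.

(ii) The action on $W_1^>$ is free, as before. Let $H$ be the stabilizer of a prong $p$. Its finite-index subgroup $H_0$ preserving every ray at $p$ acts freely and properly discontinuously on each open horizontal ray, as one sees from the arcs with an endpoint at $p$. So $H_0$ is trivial or infinite cyclic. The same is then true of $H$, being torsion-free and virtually cyclic. If $H$ is trivial, match the rays at $p$ arbitrarily.

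Otherwise, let $h\in H_0$ be nontrivial, and let $x<p<y$. It is impossible that $h^ny\to p$ and $h^{-n}x\to p$, for then both $(h^{-n}x,y)$ and its image $(x,h^ny)$ under $h^n$ would converge in $W_1^>$. The same goes for $h^{-1}$. Thus $h$ moves all horizontal rays towards $p$, or all away from $p$.

Choose the generator $g$ of $H$ whose positive powers in $H_0$ move them towards $p$. In each $g$-orbit of outgoing rays, of size $j$ say, pick one open ray. Give it an increasing coordinate $\tau$ onto $\bR$ with $\tau(g^jy)=\tau(y)-j$, and extend $\tau$ to the orbit by $\tau(gy)=\tau(y)-1$. Matching the points with equal $\tau$ is $H$-invariant. Do this at one prong in each $G$-orbit, and transport the result by $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main} with prongs}
One more observation is needed, to provide the path $\Gamma$ of Proposition \ref{prop_separation}.

\begin{lemma}\label{lem_path}
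Suppose that $x$ and $x'$ lie in a common box. Then they are joined by a path, made of at most three arcs of leaves, that lies in every box containing them both.
\end{lemma}

\begin{proof}
If some rectangle contains $x$ and $x'$, let $L=\cF_2(x')$. Otherwise the given box is branched at a prong $p$, and no vertical sector contains both points; let $L=\cF_2(p)$. In either case $L$ meets every connected set containing $x$ and $x'$. It also meets $\cF_1(x)$ and $\cF_1(x')$, say at $u$ and $u'$. By \ref{B2}, every box containing $x$ and $x'$ contains $u$ and $u'$. By \ref{B1}, it contains the leaf arcs from $x$ to $u$, from $u$ to $u'$, and from $u'$ to $x'$.
\end{proof}

Now put $W=W_1^*$, and use adapted boxes for the charts \eqref{eq_chart}. Section \ref{sec_setup} applies as written, with $\ell$ pulled back to $W_1^>$. When $M$ is compact, the singular set of $\cF^s$ and $\cF^u$ is closed and is locally a single orbit segment. It therefore consists of finitely many periodic orbits, so \ref{A1} holds. We go through the steps of Section \ref{sec_nonsingular} in order.

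\smallskip\noindent\emph{Lemma \ref{lem_thin}.}
A compact set contains finitely many prongs, so the chosen points of $I_n$ can be kept away from them, and $B$ taken free of prongs. The horizontal of $R_n$ from $u_n$ runs through the interior of $R_n$, so it meets no prong before its endpoint. It therefore cannot branch away from $[u_n,y]$, and it runs past $y$ as soon as it is the longer of the two. In particular the positive rays from $I$ contain no prongs, and the rest of the proof is unchanged.

\smallskip\noindent\emph{Proposition \ref{prop_contraction}.}
Near a prong, take for $Q\subset R$ the corresponding horizontal sectors of two nested boxes. Nothing else changes.

\smallskip\noindent\emph{Proposition \ref{prop_separation}.}
Allow $D$ to be a box in the definition of a flow box, and take $\Gamma$ from Lemma \ref{lem_path}. Only the case $t_n\to+\infty$ needs a comment. If $N_n$ is branched at $p_n$, a vertical arc of $\Gamma$ meets $\cF_1(p_n)$ at most once. Cut this arc into two halves, independently of $n$. One of them lies, for infinitely many $n$, in a single horizontal sector of $N_n$ (or in an unbranched $N_n$). For those $n$ it is the left side of a rectangle whose horizontals belong to $\Gamma_n$, which contradicts Lemma \ref{lem_thin} as before.

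\smallskip\noindent\emph{The compact case.}
The leaf arcs appearing in the proofs of \ref{item_pA} and \ref{item_W2} stay in compact sets by \ref{B1} and \ref{B3}. So the proofs of \ref{item_pA}, of \ref{item_product}, and of proper discontinuity on $W_2^>$ apply as written. Proposition \ref{prop_space} for $\cF_2$ then provides an invariant vertical matching. It also shows that, for any such matching, $G$ acts properly discontinuously on $W_2^*\cong\bR^3$. The homological argument shows that $W_2^*/G$ is compact. This completes the proof of Theorem \ref{thm_main}. \qed

\medskip
We finish with the example promised in Remark \ref{rem_cyclic}.

\begin{example}\label{ex_cyclic}
Give the hexagon $\{(a,b): |b|<1,\ |a|+|b|<2\}$ its coordinate foliations, and let $P$ be its double cover branched at the origin. Horizontal rays with different values of $|b|$ end at different values of $|a|$, so $P$ has no $\cF_1$-infinite product region. Let $f$ be a nontrivial increasing homeomorphism of $[0,1]$. Let $g$ act as $(a,b)\mapsto(f(a),b)$ on one of the two lifts of the strip $\{0<a<1\}$, and as the identity elsewhere. Then $\langle g\rangle<\Aut_1^+(P)$ is infinite cyclic and fixes the prong. It acts trivially on exactly one of the two outgoing horizontal rays, so it preserves no matching.
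\end{example}

\begin{thebibliography}{BWZ24}

\bibitem[AO91]{AO91}
J.~M. Aarts and L.~G. Oversteegen, \emph{Flowbox manifolds}, Trans. Amer. Math. Soc. \textbf{327} (1991), 449--463.

\bibitem[BWZ24]{BWZ24}
H.~Baik, C.~Wu and B.~Zhao, \emph{Reconstruction of Anosov flows from infinity}, arXiv:2407.07634.

\bibitem[Bar95]{Bar95}
T.~Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 247--270.

\bibitem[BFM25]{BFM25}
T.~Barthelm\'e, S.~Fenley and K.~Mann, \emph{Reconstructing flows from the orbit space}, arXiv:2509.01594.

\bibitem[BM25]{BM25}
T.~Barthelm\'e and K.~Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BI26]{BI26}
F.~B\'eguin and I.~Iakovoglou, \emph{From Markovian actions to Anosov flows}, arXiv:2607.25604.

\bibitem[Fen94]{Fen94}
S.~Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. (2) \textbf{139} (1994), 79--115.

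\bibitem[Fen98]{Fen98}
S.~Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. \textbf{73} (1998), 259--297.

\bibitem[FM01]{FM01}
S.~Fenley and L.~Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology \textbf{40} (2001), 503--537.

\bibitem[GM87]{GM87}
F.~W. Gehring and G.~J. Martin, \emph{Discrete quasiconformal groups I}, Proc. London Math. Soc. (3) \textbf{55} (1987), 331--358.

\bibitem[IM90]{IM90}
T.~Inaba and S.~Matsumoto, \emph{Nonsingular expansive flows on 3-manifolds and foliations with circle prong singularities}, Japan. J. Math. (N.S.) \textbf{16} (1990), 329--340.

\bibitem[MT26]{MT26}
K.~Mann and S.~J. Taylor, \emph{A characterization of pseudo-Anosov orbit spaces via bifoliated planes}, arXiv:2606.16588.

\bibitem[Moi52]{Moi52}
E.~E. Moise, \emph{Affine structures in 3-manifolds. V. The triangulation theorem and Hauptvermutung}, Ann. of Math. (2) \textbf{56} (1952), 96--114.

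\bibitem[Pat93]{Pat93}
M.~Paternain, \emph{Expansive flows and the fundamental group}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{24} (1993), 179--199.

\bibitem[Thu97]{Thu97}
W.~P. Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\bibitem[Whi33]{Whi33}
H.~Whitney, \emph{Regular families of curves}, Ann. of Math. (2) \textbf{34} (1933), 244--270.

\end{thebibliography}

\end{document}
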